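\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:}\\}
\newcommand{\rd}{{\rm d}}
\newcommand{\rT}{{\rm T}}
\newcommand{\rG}{{\rm G}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bL}{\overline{\mathcal{L}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\dist}{dist}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
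\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}

\begin{document}

\title{Instantons with Lagrangian boundary conditions:\\
finite energy and arbitrary metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider anti-self-dual connections on the interior of a $4$-manifold whose boundary is a
one-parameter family of closed surfaces. Suppose that the energy is locally finite and that the
connection approaches a gauge invariant Lagrangian at almost every one of these surfaces. We prove
that it is then smooth up to the boundary in a suitable gauge, and we prove the corresponding
compactness theorem. This extends the regularity theory of Wehrheim to the critical exponent $p=2$,
and it removes all conditions on the metric from the compactness theorems of Wehrheim and
Mrowka--Wehrheim. The proof rests on the fact that the $L^2$-closure of the Lagrangian is a Hilbert
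submanifold with a uniform tubular neighbourhood. Examples show that the exponent $2$ is optimal and
that the curvature can blow up along an entire boundary surface.
\end{abstract}

\section{Introduction}

Let $X$ be an oriented Riemannian $4$-manifold and let $\rG$ be a compact Lie group. In the interior
of $X$ the analysis of the anti-self-duality equation $F_A+*F_A=0$ is governed by the energy
$\int|F_A|^2$. By the work of Uhlenbeck \cite{U1,U2}, solutions of class $W^{1,2}$ are smooth in
suitable local gauges, point singularities of finite energy can be removed, and compactness fails
only where energy concentrates. None of this depends on the choice of metric. The purpose of this
paper is to obtain results of the same generality for Lagrangian boundary conditions.

These conditions are posed on boundary components $\mathcal S\times\Si$, where $\mathcal S$ is a
$1$-manifold and $\Si$ is a closed surface. On every slice $\{s\}\times\Si$ the connection has to lie
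in a given gauge invariant Lagrangian $\cL$ of flat connections. They were proposed by Salamon
\cite{Sa} in an approach to the Atiyah--Floer conjecture, and they underlie the Floer homology for
$3$-manifolds with boundary of Salamon and Wehrheim \cite{SW}.

The elliptic theory is due to Wehrheim \cite[Theorems A, B]{W1}. For $p>2$ she proves that
$W^{1,p}$-solutions are gauge equivalent to smooth ones, and that sequences with $L^p$-bounded
curvature are compact modulo gauge. In \cite{W2} she proves energy quantization and removes isolated
singular slices of finite energy, when $\cL$ comes from a handlebody. Mrowka and Wehrheim \cite{MW}
extend these two results to general Lagrangians with compact quotient. A related matching problem,
which couples instantons to holomorphic curves, is studied by Lipyanskiy \cite{Li} and by Daemi,
Fukaya and Lipyanskiy \cite{DFL}.

The results of \cite{W1,W2,MW} have two restrictions in common. The solutions must be of class
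$W^{1,p}$ with $p>2$ up to the boundary, except at isolated slices. Moreover, near the boundary the
metric must have the form
\begin{equation}\label{normal}
\rd s^2+\rd t^2+g_{s,t},
\end{equation}
where $g_{s,t}$ is a family of metrics on $\Si$. This form is used to split off a Cauchy--Riemann
equation with values in a Banach space. We remove both restrictions. We also settle two points that
are left undecided in \cite[Section~1.4]{MW}: the $L^2$-closure of $\cL$ is a Hilbert submanifold, and
its curvature is bounded, in the sense that its tangent spaces vary in a uniformly Lipschitz way.

Section~\ref{sec:L2} treats the geometry of the Lagrangian, section~\ref{sec:reg} contains the
regularity and compactness theory, and section~\ref{sec:ex} gives the examples. The linear estimate
that we need is proven in the appendix.

\section*{The main results}

We use the notation of \cite{W1}. Bundles are trivial unless stated otherwise, and $\cg$ carries an
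invariant inner product. The spaces of connections and gauge transformations of class $W^{k,p}$ are
denoted by $\cA^{k,p}$ and $\cG^{k,p}$, and $u^*A=u^{-1}Au+u^{-1}\rd u$.

Let $X$ be a $4$-manifold with a boundary space-time splitting \cite[Definition~1.1]{W1}. Thus $X$ is
oriented, it is exhausted by compact submanifolds $X_k$ that are deformation retracts, and $\pd X$ is
identified with a finite disjoint union of products $\mathcal S_i\times\Si_i$. Here $\mathcal S_i$ is
an open interval or a circle, and $\Si_i$ is a closed connected surface. We fix any collar
coordinates $(s,t,z)$, $t\geq0$, near each boundary component. We also fix a metric on $\Si_i$ and
orient $\Si_i$ so that $\rd s\wedge\rd t\wedge\rd{\rm vol}_{\Si_i}$ is positive. The metric on $X$ is
smooth up to the boundary and otherwise arbitrary.

The symplectic form on the connections over a surface $\Si$ is
$\omega(\alpha,\beta)=\int_\Si\la\alpha\wedge\beta\ra$.

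\begin{dfn}\label{def:L}
A {\bf gauge invariant Lagrangian} is a closed Banach submanifold $\cL\subset\cA^{0,p_0}(\Si)$, for
some $p_0>2$, that consists of weakly flat connections, is invariant under $\cG^{1,p_0}(\Si)$, and
whose tangent spaces equal their own $\omega$-annihilators. Its closure in $\cA^{0,2}(\Si)$ is denoted
by $\bL$.
\end{dfn}

This is the class of \cite{W1}, with closedness made explicit. Closedness is equivalent to the
compactness of $\cL/\cG^{1,p_0}(\Si)$, which is assumed in \cite{MW} and holds for handlebodies. Given
such an $\cL_i$ for each $\Si_i$, the boundary value problem is
\begin{equation}\label{bvp}
\left\{\begin{array}{l}
F_A+*F_A=0,\\
A|_{\{s\}\times\Si_i}\in\cL_i\qquad\text{for all $i$ and all $s\in\mathcal S_i$.}
\end{array}\right.
\end{equation}
The following weak version is gauge invariant and does not require $A$ to have boundary values.

\begin{dfn}\label{def:weak}
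A {\bf finite energy weak solution} of (\ref{bvp}) is a smooth anti-self-dual connection $A$ on
$X\setminus\pd X$ such that $\int_K|F_A|^2<\infty$ for every compact $K\subset X$ and
$$
\liminf_{t\to0}\;\dist_{L^2}\bigl(A|_{\{(s,t)\}\times\Si_i},\cL_i\bigr)=0
\qquad\text{for all $i$ and almost all $s\in\mathcal S_i$.}
$$
\end{dfn}

\noindent{\bf Theorem A \; (Regularity)}\\ {\it
The following holds for every metric on $X$.
\begin{itemize}
\item[(i)] For every finite energy weak solution $A$ there is a smooth gauge transformation $u$ on
$X\setminus\pd X$ such that $u^*A$ extends to a smooth solution of (\ref{bvp}) on $X$.
\item[(ii)] Let $A\in\cA^{1,2}_{\rm loc}(X)$ be anti-self-dual, and let its trace on
$\{s\}\times\Si_i$ lie in $\bL_i$ for all $i$ and almost all $s$. Then $u^*A$ is a smooth solution of
(\ref{bvp}) for some $u\in\cG^{2,2}_{\rm loc}(X)$.
\end{itemize}}

Part (ii) is the case $p=2$ of \cite[Theorem~A]{W1}. Part (i) shows in particular that any closed set
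of boundary slices of measure zero is removable for solutions of finite energy. Both parts go beyond
\cite{W1,W2,MW} already for product metrics and handlebody Lagrangians.\\

\noindent{\bf Theorem B \; (Compactness)}\\ {\it
Let $g^\nu\to g$ be any $\cC^\infty_{\rm loc}$-convergent sequence of metrics on $X$. Let $A^\nu$ be
smooth solutions of (\ref{bvp}) for $g^\nu$ whose energies are bounded on each compact set. After
passing to a subsequence, the measures $|F_{A^\nu}|^2\rd{\rm vol}$ converge to a Radon measure $\mu$,
and the following holds.
\begin{itemize}
\item[(i)] There are a locally finite union $S$ of interior points and boundary slices, a smooth
solution $A$ of (\ref{bvp}) for $g$ on a $\rG$-bundle $\cP\to X$, and isomorphisms $u^\nu$ from $\cP$
to the trivial bundle over open sets exhausting $X\setminus S$, such that $u^{\nu*}A^\nu\to A$ in
$\cC^\infty_{\rm loc}(X\setminus S)$.
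\item[(ii)] Each point or slice of $S$ that meets a compact set $K$ has $\mu$-measure at least
$\ep_K>0$. This constant depends only on $K$, the metrics and the Lagrangians.
\item[(iii)] If $\mu$ vanishes on all interior points and all boundary slices, then there are smooth
gauge transformations $u^\nu$ on $X$ such that $u^{\nu*}A^\nu$ converges in $\cC^\infty_{\rm loc}(X)$.
\end{itemize}}

The bundle $\cP$ is trivial over each boundary slice, so the boundary condition makes sense on it.
The hypothesis of (iii) holds if $|F_{A^\nu}|^2$ is locally uniformly integrable, so (iii) contains
\cite[Theorem~B]{W1}. For metrics of the form (\ref{normal}), theorem~B is the combined outcome of
\cite{W1,W2,MW}. What is new is that the metrics are arbitrary. The proof also gives a scale invariant
estimate, linear in $\|F_A\|_{L^2}$, for an $L^p$-norm of the curvature with $p>2$
(theorem~\ref{thm:Lp}).

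Both theorems depend on the following result.\\

\noindent{\bf Theorem C \; ($\mathbf{L^2}$-geometry)}\\ {\it
The closure $\bL$ of a gauge invariant Lagrangian is a Lagrangian Hilbert submanifold of
$\cA^{0,2}(\Si)$ of class $\cC^{1,1}$. There is a constant $\kappa>0$ such that the orthogonal
projections $P_B$ onto its tangent spaces satisfy, for all $B,B'\in\bL$,
\begin{align}
\|(1-P_B)(B'-B)\|_{L^2}&\leq\kappa\|B'-B\|_{L^2}^2, \label{reach}\\
\|P_B-P_{B'}\|&\leq28\kappa\|B'-B\|_{L^2}. \label{lip}
\end{align}
Every $B$ with $\dist_{L^2}(B,\bL)<1/(4\kappa)$ has a unique nearest point $\Pi(B)\in\bL$. The map
$\Pi$ is gauge equivariant and has Lipschitz constant at most $2$.}\\

Our last result shows that theorem~A fails below the exponent $2$, and that the slices in theorem~B
cannot be replaced by points. Blow-up along slices was anticipated in \cite{W2,MW}. We write
$\mathbb H$ for the closed upper half plane and $\mathbb D$ for the closed unit disc.\\

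\noindent{\bf Theorem D \; (Sharpness)} {\it
\begin{itemize}
\item[(i)] For $\rG={\rm U}(1)$ and a suitable $\cL$ there is a smooth solution of (\ref{bvp}) on
$(\mathbb H\setminus\{0\})\times T^2$, with the flat metric, whose curvature lies in weak $L^2$ and is
unbounded near $\{0\}\times T^2$. It belongs to $\cA^{1,p}_{\rm loc}(\mathbb H\times T^2)$ for all
$p<2$.
\item[(ii)] Let $\rG={\rm SU}(2)$, let $\cL\neq\emptyset$ be any gauge invariant Lagrangian, and equip
$\mathbb D\times\Si$ with a product K\"ahler metric. There are smooth solutions $A^\nu$ of
(\ref{bvp}), all of the same energy, such that $\sup_{\{1\}\times U}|F_{A^\nu}|\to\infty$ for every
nonempty open set $U\subset\Si$.
\end{itemize}}

In (ii) the limit measure of a subsequence has at most countably many atoms. Hence small energy on a
ball around a boundary point does not bound the curvature near that point.

The obstacle at $p=2$ is that the energy controls the slices only in $L^2(\Si)$, while
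$\cG^{1,2}(\Si)$ is not a Banach Lie group. We overcome it with (\ref{reach}), which is Federer's
criterion for positive reach \cite{Fe}. Its proof uses Wente's inequality. The idea of applying this
div-curl estimate to gauge orbits is due to Mrowka and Wehrheim, and lemma~\ref{lem:gauge} is a variant
of their $L^2$-slice theorem, for flat connections and with uniform constants.

The projection $\Pi$ provides a primitive of the slicewise energy density that vanishes on $\bL$. Such
primitives are a standard tool for holomorphic curves, see e.g.\ \cite{FZ}. We obtain a Caccioppoli
inequality and test it with a small negative power of $t$, as in the classical weighted estimates for
the Dirichlet problem. Hardy's inequality then yields $F_A\in L^p$ for some $p>2$.

From there we follow the gauge fixing scheme of \cite{W1}, but we do not decompose the equation.
We observe instead that the linear $L^2$-estimate of \cite{Sa} and \cite[Section~3]{W1} holds for every
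metric. By a theorem of Shneiberg it persists for $p$ slightly larger than $2$, and this suffices for
an argument with tangential difference quotients.

\section*{Outlook}

Theorems~A and~B allow the metric to be varied freely up to the boundary, which should be convenient
for cobordism maps and continuation arguments in the Floer theory of \cite{SW}. Such applications also
need the Fredholm theory \cite[Theorem~C]{W1} for general metrics. We prove only the estimate in the
appendix and do not develop that theory. Nor do we identify the bubbles that form along a slice.
The examples in theorem~D~(ii) are built from holomorphic discs in the space of connections, in
agreement with the description suggested in \cite{W2}.

\section{The Lagrangian in the $L^2$-topology}\label{sec:L2}

In this section we prove theorem~C. We fix $\Si$ and $\cL$ and write $\|\cdot\|_p$ for the
$L^p(\Si)$-norm. We embed $\rG\subset{\rm U}(N)$ and extend the inner product of $\cg$ to a
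conjugation invariant real inner product on $\C^{N\times N}$. Throughout the paper we use that
$u^*A=A'$ is equivalent to
\begin{equation}\label{du}
\rd u=uA'-Au.
\end{equation}
So $u$ has one more derivative than the two connections, with corresponding bounds. In particular, a
gauge transformation between connections that are smooth up to a boundary is itself smooth up to that
boundary.

Weakly flat $L^{p_0}$-connections are gauge equivalent to smooth ones \cite[Theorem~3.1]{W3}, and the
moduli space of flat connections is compact. Since $\cL$ is closed, there is a $\cC^\infty$-compact set
$\cK\subset\cL$ of smooth connections that meets every gauge orbit in $\cL$. (Intersect $\cL$ with
finitely many small closed balls in Coulomb slices.) We claim that
\begin{equation}\label{closure}
\bL=\{u^*B \,|\, B\in\cK,\ u\in\cG^{1,2}(\Si)\},
\end{equation}
and that this set is weakly sequentially closed in $L^2$. Indeed, suppose that $u_n^*B_n$ converges
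weakly. By (\ref{du}) the $u_n$ are bounded in $W^{1,2}$. For a subsequence they converge weakly and
almost everywhere, the $B_n$ converge in $\cK$, and (\ref{du}) passes to the limit. So the right hand
side of (\ref{closure}) is weakly sequentially closed and contains $\bL$. The reverse inclusion holds
because smooth maps are dense in $W^{1,2}(\Si,\rG)$, see \cite[Section~4]{SU}.

Thus $\cG^{1,2}(\Si)$ acts on $\cA^{0,2}(\Si)$ by affine isometries that preserve $\bL$. The elements
of $\bL$ are weakly flat, and by (\ref{du}) its smooth elements lie in $\cL$.

Let $B\in\cL$ be smooth and let $h^1_B$ be the space of $\rd_B$-harmonic $1$-forms. Gauge invariance
and isotropy give ${\rm im}\,\rd_B\subset\rT_B\cL\subset\ker\rd_B$. Hence
$\rT_B\cL=\rd_BW^{1,p_0}\oplus\ell_B$ with $\ell_B\subset h_B^1$, and the Lagrangian condition gives
$h^1_B=\ell_B\oplus*\ell_B$. Let $T_B:=\rd_BW^{1,2}\oplus\ell_B$ be the $L^2$-closure of $\rT_B\cL$.
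For the other points of $\bL$ put $T_{u^*B}:=u^{-1}T_Bu$. This is well defined because gauge
transformations between smooth connections are smooth. For every $B\in\bL$ the Hodge decomposition
gives
$$
T_B^\perp=*T_B ,
$$
and the velocities at $B$ of smooth curves in $\bL$ include a dense subspace of $T_B$. Let $P_B$ be the
orthogonal projection onto $T_B$, and let $P_B^\perp=1-P_B$.

Near a smooth point $B$, the submanifold $\cL\subset\cA^{0,p_0}(\Si)$ is a graph
$\{B+x+Q(x)\}$. Here $Q$ is a smooth map from a ball in $\rT_B\cL$ to $*\rT_B\cL$ with $Q(0)=0$,
$\rd Q(0)=0$, and bounded second derivative. Cover $\cK$ by finitely many such charts and apply
Taylor's formula. This gives
\begin{equation}\label{reach p}
\|P_B^\perp(B''-B)\|_2\leq C\|B''-B\|_{p_0}^2\qquad\forall B\in\cK,\ B''\in\cL .
\end{equation}
(If $\|B''-B\|_{p_0}$ is bounded below, the inequality is trivial.) In order to replace $p_0$ by $2$ we
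use the following lemma.

\begin{lem}\label{lem:gauge}
There is a constant $C$ such that for all $B\in\cK$ and $B'\in\bL$ one can write $B'=u^*B''$, with
$B''\in\cL$ smooth, $u\in\cG^{1,2}(\Si)$, and
$$
\|B''-B\|_\infty+\|u-1\|_{W^{1,2}}\leq C\|B'-B\|_2 .
$$
\end{lem}

\pf{lemma \ref{lem:gauge}}
Put $\eta=\|B'-B\|_2$. If $\eta$ is bounded below, then any representation as in (\ref{closure}) will
do, by (\ref{du}). So we may assume that $\eta$ is small.

Fix a finite cover of $\Si$ by small convex geodesic discs $U_i$ and a subordinate partition of unity
$\vartheta_i$. Choose $\phi_i,\phi_i':U_i\to\rG$ with $\phi_i^*B=0$ and $\phi_i'^*B'=0$. The $\phi_i$
are smooth with uniformly bounded first derivatives. The $\phi_i'$ exist in $W^{1,2}$ by
(\ref{closure}). We have
$$
\rd(\phi_i^{-1}\phi_i')=\phi_i^{-1}(B-B')\phi_i' .
$$
By the Poincar\'e inequality, $\phi_i^{-1}\phi_i'$ is within $C\eta$ in $L^2$ of a constant matrix, and
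hence of a constant in $\rG$. After multiplying $\phi_i'$ on the right by a constant we thus have
$\|\phi_i'-\phi_i\|_{L^2(U_i)}\leq C\eta$. The transition functions $c_{ij}=\phi_i^{-1}\phi_j$ and
$c'_{ij}=\phi_i'^{-1}\phi_j'$ are constant, so $|c_{ij}-c'_{ij}|\leq C\eta$.

Let ${\rm pr}$ be the nearest point projection onto $\rG$ for the Hilbert--Schmidt norm. It is smooth
near $\rG$ and commutes with left and right multiplication by $\rG$. The maps
\begin{equation}\label{average}
h_i:={\rm pr}\Bigl(\sum_k\vartheta_k\,c'_{ik}c_{ki}\Bigr):U_i\to\rG
\end{equation}
are smooth and satisfy $\|h_i-1\|_{\cC^1}\leq C\eta$ and $c'_{ij}h_j=h_ic_{ij}$. Therefore the maps
$\phi_i'h_i\phi_i^{-1}$ agree on the overlaps. They define an element $u^{-1}\in\cG^{1,2}(\Si)$ with
$\|u-1\|_2\leq C\eta$. On $U_i$ we have
$$
B'':=(u^{-1})^*B'=B+\phi_i(h_i^{-1}\rd h_i)\phi_i^{-1}.
$$
So $B''$ is smooth, lies in $\cL$, and satisfies $\|B''-B\|_\infty\leq C\eta$. Finally,
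$\rd u=u(B'-B)+[u-1,B]+(B-B'')u$ has $L^2$-norm at most $C\eta$.
\QED

We also need Wente's inequality \cite{Wen}, in the form given in \cite[Appendix]{BC}. On a disc $U$,
for $f_1\in W^{1,2}_0\cap L^\infty$ and $f_2,f_3\in W^{1,2}$,
\begin{equation}\label{wente}
\Bigl|\int_Uf_1\,\rd f_2\wedge\rd f_3\Bigr|\leq C\|\rd f_1\|_2\|\rd f_2\|_2\|\rd f_3\|_2 .
\end{equation}

\pf{theorem C}
\underline{\bf The inequality (\ref{reach}):}
By gauge invariance we may take $B\in\cK$. Put $\eta=\|B'-B\|_2$. Since $T_B^\perp=*T_B$, we have to
show that $|\omega(B'-B,x)|\leq C\eta^2$ for all $x\in T_B$ with $\|x\|_2=1$. Write $B'=u^*(B+b)$ as in
lemma~\ref{lem:gauge}. With $\rd_Bu=\rd u+[B,u]$ we have
$$
B'-B=\rd_Bu+b+(u^{-1}bu-b)+(u^{-1}-1)\rd_Bu .
$$
We pair each term with $x$. The first gives zero because $\rd_Bx=0$. The second gives $O(\eta^2)$ by
(\ref{reach p}). The third has $L^2$-norm at most $C\|u-1\|_2\|b\|_\infty\leq C\eta^2$. In the fourth
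we insert the partition of unity and conjugate by $\phi_i$ on $U_i$. This turns $\rd_B$ into $\rd$, so
$\phi_i^{-1}x\phi_i=\rd\xi_i$ for some $\xi_i\in W^{1,2}(U_i,\cg)$. We obtain a finite sum of integrals
as in (\ref{wente}), where $f_1,f_2,f_3$ are components of
$$
\vartheta_i\,\phi_i^{-1}(u^{-1}-1)\phi_i,\qquad\phi_i^{-1}(u-1)\phi_i,\qquad\xi_i .
$$
The first two have $W^{1,2}$-norm at most $C\eta$, and $\|\rd\xi_i\|_2\leq1$. This proves
(\ref{reach}). In the rest of the proof all norms are $L^2$-norms.\\

\noindent\underline{\bf The projection:}
Nearest points exist because $\bL$ is weakly sequentially closed. If $B'$ is a nearest point to $B$,
then $B-B'\perp T_{B'}$. Now let $B_1',B_2'$ be nearest points to $B_1,B_2$, and suppose that
$n_j=B_j-B_j'$ has norm less than $1/(4\kappa)$. Put $y=B_1'-B_2'$. Then
$|\la n_j,y\ra|\leq\frac14\|y\|^2$ by (\ref{reach}), so
$$
\|y\|^2=\la B_1-B_2-n_1+n_2,y\ra\leq\|B_1-B_2\|\,\|y\|+\half\|y\|^2 .
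$$
This gives uniqueness and the Lipschitz bound. Equivariance follows from uniqueness.\\

\noindent\underline{\bf The inequality (\ref{lip}):}
We first show that
\begin{equation}\label{tangent}
\dist(B+x,\bL)\leq4\kappa\|x\|^2\qquad\forall B\in\bL,\ x\in T_B .
\end{equation}
The function $d(\tau)=\dist(B+\tau x,\bL)$ is Lipschitz. We have $d(\tau)/\tau\to0$ as $\tau\to0$,
since $x$ is a limit of velocities of curves in $\bL$. Let $B_\tau$ be a nearest point to $B+\tau x$ and
put $n=B+\tau x-B_\tau$. Then $\|B_\tau-B\|\leq2\tau\|x\|$. From $d(\tau+h)\leq\|n+hx\|$ we get
$d\,d'=\la n,x\ra$ wherever $d'$ exists. By (\ref{reach}) at $B_\tau$,
$$
\tau\,d\,d'=d^2+\la n,B_\tau-B\ra\leq d^2+4\kappa\,d\,\tau^2\|x\|^2 .
$$
Since $d'=0$ almost everywhere on $\{d=0\}$, it follows that $(d/\tau)'\leq4\kappa\|x\|^2$ almost
everywhere. This proves (\ref{tangent}).

Now let $x\in T_{B'}$ have norm $\eta=\|B'-B\|$, and let $B''$ be a nearest point to $B'+x$. Then
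$\|B''-B\|\leq3\eta$. Write $x=(B'+x-B'')+(B''-B)-(B'-B)$. By (\ref{tangent}) and (\ref{reach}),
$\|P_B^\perp x\|\leq(4+9+1)\kappa\eta^2$. So $\|P_B^\perp P_{B'}\|\leq14\kappa\eta$, and likewise with
$B$ and $B'$ exchanged. As $P_B-P_{B'}=P_BP_{B'}^\perp-P_B^\perp P_{B'}$, this gives (\ref{lip}).\\

\noindent\underline{\bf Charts:}
Fix $B_0\in\bL$ and put $P=P_{B_0}$ and $\delta=1/(100\kappa)$. For $B,B'\in\bL$ in the closed
$\delta$-ball around $B_0$, the two inequalities give
$\|P^\perp(B'-B)\|\leq\frac3{10}\|B'-B\|$. So in this ball $\bL$ is the graph of a Lipschitz map over a
subset of $T_{B_0}$. This subset contains every $x\in T_{B_0}$ with $\|x\|<\delta/4$. To see this, define
$$
x_n=x-P(B_n-B_0),\qquad B_{n+1}=\Pi(B_n+P_{B_n}x_n).
$$
By (\ref{lip}) and (\ref{tangent}) one has inductively $\|B_{n+1}-B_n\|\leq2\|x_n\|$ and
$\|x_{n+1}\|\leq(28\kappa\delta+4\kappa\|x_n\|)\|x_n\|\leq\half\|x_n\|$. So the $B_n$ stay in the ball
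and converge to a point of $\bL$ over $x$.

By (\ref{lip}), each $T_B$ with $B$ in the ball is the graph of an operator
$T_{B_0}\to T_{B_0}^\perp$ that depends on $B$ in a Lipschitz way. By (\ref{reach}), this operator is
the Fr\'echet derivative of the graph map. So $\bL$ is a $\cC^{1,1}$-submanifold with the Lagrangian
tangent spaces $T_B$.
\QED

For the higher regularity we write the boundary condition as an equation in $L^p$, where $p>2$ may be
smaller than $p_0$. Fix a smooth $B_0\in\cL$ and abbreviate $\rd_0=\rd_{B_0}$, $P=P_{B_0}$,
$\ell=\ell_{B_0}$. Let $\Gamma$ be the Green operator on $2$-forms followed by $\rd_0^*$, and let $\pi$ be
the orthogonal projection onto $*\ell$. Then $P^\perp=\Gamma\rd_0+\pi$. The operators $P$ and $\Gamma$
are pseudodifferential of order $0$ and $-1$.

\begin{lem}\label{lem:chart}
For every $p>2$ there is a smooth map $f$ from a ball around $0$ in $\cA^{0,p}(\Si)$ to the finite
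dimensional space $*\ell$, with $f(0)=0$ and $\rd f(0)=0$, such that all $b$ in this ball with
$B_0+b\in\bL$ satisfy
$$
P^\perp b=-\half\Gamma[b\wedge b]+f(b).
$$
\end{lem}

\pf{lemma \ref{lem:chart}}
Flatness means $\rd_0b=-\half[b\wedge b]$, so we have to achieve $\pi b=f(b)$. The implicit function
theorem gives a smooth map $b\mapsto\xi(b)\in W^{1,p}(\Si,\cg)\cap(\ker\rd_0)^\perp$ with $\xi(0)=0$ such
that
$$
c(b):=\exp(\xi(b))^*(B_0+b)-B_0\in\ker\rd_0^* .
$$
Note that $\pi\circ\rd c(0)=\pi$. If $B_0+b\in\bL$, then $c=c(b)$ is the sum of its harmonic part and
$-\half\Gamma[c\wedge c]$. For $2<q<4$ the map $c\mapsto\Gamma[c\wedge c]$ takes $L^q$ to $L^{q'}$, where
$\frac12-\frac1{q'}=2(\frac12-\frac1q)$. By iteration $c$ is smooth, and $\|c\|_\infty$ is small when
$\|b\|_p$ is small. So $B_0+c$ lies in the graph chart of $\cL$ at $B_0$, that is $P^\perp c=Q(Pc)$.
Since $\rd_0^*c=0$, the form $Pc$ is the orthogonal projection $\pi_\ell c$ of $c$ to $\ell$. Hence
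$f(b):=\pi\bigl(b-c(b)+Q(\pi_\ell c(b))\bigr)$ has the required properties.
\QED

\section{Regularity and compactness}\label{sec:reg}

We work in the model $Z=(\R/4\Z)\times[0,1]\times\Si$ and use the rectangles
$$
\Om_r=(-r,r)\times[0,r),\qquad\Om_r^\circ=(-r,r)\times(0,r),\qquad0<r\leq1.
$$
Let $\cm$ be a $\cC^\infty$-compact set of metrics on $Z$ that is invariant under translation in $s$.
After rescaling the collar coordinates, every boundary slice of $X$ has a neighbourhood
$\Om_1\times\Si$ on which the metrics of theorem~A or~B are restrictions of metrics in such a set.
Anti-self-duality refers to a metric $g\in\cm$. All norms, balls, adjoints and Coulomb conditions in
the model refer to the fixed product metric $g_0=\rd s^2+\rd t^2+g_\Si$. We write
\begin{align*}
A&=B+\Phi\,\rd s+\Psi\,\rd t,\\
F_A&=F_B+\rd s\wedge B_s+\rd t\wedge B_t+F_{st}\,\rd s\wedge\rd t,
\end{align*}
where $B_s=\pd_sB-\rd_B\Phi$, $B_t=\pd_tB-\rd_B\Psi$ and $F_{st}=\pd_s\Psi-\pd_t\Phi+[\Phi,\Psi]$.

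We quote four known results. Part (i) goes back to \cite{U1}, see also \cite[Section~2]{W2}. Part (ii)
is from \cite{U2}. Parts (ii)--(iv) are stated in \cite[Propositions~2.4, 2.2, Lemma~2.5]{W1}.

\begin{prp}\label{prp:known}
Let $2<p<4$ and let $M=\Om\times\Si\subset Z$, where $\Om$ is a compact planar domain with smooth
boundary.
\begin{itemize}
\item[(i)] There are constants $\ep_1,\varrho_1,C>0$, depending only on $\cm$, such that every smooth
anti-self-dual connection of energy at most $\ep_1$ on an interior ball $N_\varrho(x)$ of radius
$\varrho\leq\varrho_1$ satisfies $|F_A(x)|^2\leq C\varrho^{-4}\int_{N_\varrho(x)}|F_A|^2$.
\item[(ii)] A sequence in $\cA^{1,p}(M)$ with $L^p$-bounded curvature has a subsequence that converges
weakly in $W^{1,p}$ after gauge transformations in $\cG^{2,p}(M)$.
\item[(iii)] Let $\frac14>\frac1q>\frac1p-\frac14$, $\hat A\in\cA^{1,p}(M)$ and $c_0>0$. There are
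$\ep,C>0$ such that for every $A$ with $\|A-\hat A\|_{L^q}\leq\ep$ and
$\|A-\hat A\|_{W^{1,p}}\leq c_0$ there is $u\in\cG^{2,p}(M)$ with
$$
\rd_{\hat A}^*(u^*A-\hat A)=0,\qquad*(u^*A-\hat A)|_{\pd M}=0,
$$
and with $\|u^*A-\hat A\|\leq C\|A-\hat A\|$ in both the $L^q$- and the $W^{1,p}$-norm.
\item[(iv)] The embedding $W^{1,p}(M)\hookrightarrow\cC^0(\Om,L^p(\Si))$ is compact.
\end{itemize}
\end{prp}

We denote the norm of $\cC^0(\Om,L^p(\Si))$ by $\|\cdot\|_{\infty,p}$. By extension, (iv) also holds
over rectangles.

Theorems A and B will be deduced from the next two theorems. The first leads from the energy to an
exponent $p>2$.

\begin{thm}\label{thm:Lp}
There are constants $\ep_0>0$, $2<p\leq3$ and $C$, depending only on $\cL$ and $\cm$, with the
following property. Let $0<r\leq1$ and $g\in\cm$. Let $A$ be a finite energy weak solution on
$\Om_r\times\Si$ with $E:=\int_{\Om_r^\circ\times\Si}|F_A|^2\leq\ep_0$. Then
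$$
\|F_A\|_{L^p(\Om^\circ_{r/8}\times\Si)}\leq Cr^{\frac4p-2}E^{\frac12}.
$$
\end{thm}

The second leads from there to smoothness.

\begin{thm}\label{thm:reg}
Let $B_0\in\cL$ be smooth. There is $p_1\in(2,4)$ such that for every $p\in(2,p_1]$ there is
$\delta>0$ with the following property. Fix $0<r\leq1$, a constant $C_1$, and a smooth connection $A_0$
on $\overline\Om_r\times\Si$. Suppose that $g\in\cm$ and $A\in\cA^{1,p}(\Om_r\times\Si)$ satisfy
\begin{equation}\label{gauged}
\left\{\begin{array}{ll}
F_A+*_gF_A=0,&\quad B(s,0)\in\bL\quad\forall s\in(-r,r),\\
\rd_{A_0}^*(A-A_0)=0,&\quad(\Psi-\Psi_0)|_{t=0}=0,
\end{array}\right.
\end{equation}
as well as $\|A\|_{W^{1,p}}\leq C_1$ and $\|B-B_0\|_{\infty,p}\leq\delta$. Then $A$ is smooth on
$\Om_r\times\Si$. On each compact subset, every $\cC^k$-norm of $A$ is bounded independently of $A$
and $g$.
\end{thm}

The proof of theorem~\ref{thm:Lp} uses three gauge invariant functions of $(s,t)$,
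$$
e=\|F_A\|_{L^2(\Si)},\qquad\rho=\dist_{L^2}(B,\bL),\qquad
q_A=\omega(B_s,B_t)-\int_\Si\la F_{st},F_B\ra .
$$
Here $e$ includes all components of $F_A$. The integral of $-\la F_A\wedge F_A\ra$ over the fibre $\Si$
is $2q_A\,\rd s\wedge\rd t$. For an anti-self-dual connection this $4$-form equals
$|F_A|_g^2\rd{\rm vol}_g$. Hence there is $c_\cm>0$ such that
\begin{equation}\label{tame}
2q_A\geq c_\cm\,e^2 .
\end{equation}
The equation will enter the proof only through (\ref{tame}) and proposition~\ref{prp:known}~(i).

\begin{lem}\label{lem:prim}
Let $A$ be a smooth connection on $U\times\Si$, where $U\subset\R^2$ is open.
\begin{itemize}
\item[(i)] The function $\rho$ is locally Lipschitz. On every coordinate line its derivative is almost
everywhere bounded by $e$.
\item[(ii)] If $\rho<1/(4\kappa)$ on $U$, then there is a measurable $1$-form $\lambda$ on $U$ with
$|\lambda|\leq3\rho e$ and $\rd\lambda=2q_A\,\rd s\wedge\rd t$ in the sense of distributions.
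\end{itemize}
\end{lem}

\pf{lemma \ref{lem:prim}}
The curve
\begin{equation}\label{curve}
\tau\mapsto\exp(-\tau\Phi(s,t))^*B(s+\tau,t)
\end{equation}
has velocity $B_s$ at $\tau=0$, and its distance to $\bL$ is $\rho(s+\tau,t)$. Together with the
analogous curve in the $t$-direction this proves (i).

For (ii) we first consider any smooth family $B'$ of connections on $\Si$. Put
$A'=B'+\Phi\,\rd s+\Psi\,\rd t$ and $a=B-B'$, and define
$$
\lambda=\omega(a,B_s+B_s')\,\rd s+\omega(a,B_t+B_t')\,\rd t .
$$
Let $\nabla_s=\pd_s+[\Phi,\cdot]$ and $\nabla_t=\pd_t+[\Psi,\cdot]$. Then $\nabla_sa=B_s-B_s'$ and
$\nabla_ta=B_t-B_t'$. The Bianchi identity gives $\nabla_sB_t-\nabla_tB_s=-\rd_BF_{st}$, and likewise
for $B'$. So the coefficient of $\rd\lambda$ is
$$
2\omega(B_s,B_t)-2\omega(B_s',B_t')-\omega\bigl(a,(\rd_B+\rd_{B'})F_{st}\bigr).
$$
We integrate the last term by parts and use $(\rd_B+\rd_{B'})a=2(F_B-F_{B'})$. The result is
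\begin{equation}\label{trans}
\rd\lambda=2(q_A-q_{A'})\,\rd s\wedge\rd t .
\end{equation}
The curvature $F_{B'}$ occurs here only in
$\int_\Si\la F_{st},F_{B'}\ra=\omega(B',\rd F_{st})+\half\int_\Si\la F_{st},[B'\wedge B']\ra$, which is
continuous in $B'\in L^2(\Si)$. By approximation in $W^{1,2}_{\rm loc}(U,L^2(\Si))$, the identity
(\ref{trans}) therefore holds in the sense of distributions for every locally Lipschitz map
$B':U\to\cA^{0,2}(\Si)$.

Now take $B'=\Pi\circ B$. This map is locally Lipschitz with values in a Hilbert space, so it is
differentiable almost everywhere. At such a point, equivariance shows that the image of the curve
(\ref{curve}) under $\Pi$ has velocity $B_s'$. Hence $\|B_s'\|_2\leq2\|B_s\|_2$, and $B_s'\in T_{B'}$
by (\ref{reach}). The same holds for $B_t'$. Since $T_{B'}$ is isotropic and $B'$ is weakly flat, we
get $q_{A'}=0$. Since $\|a\|_2=\rho$, we get $|\lambda|\leq3\rho e$.
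\QED

\pf{theorem \ref{thm:Lp}}
\underline{\bf The slices are close to $\bL$:}
Take $\ep_0\leq\ep_1$. For $(s,t)\in\Om^\circ_{r/2}$ we apply proposition~\ref{prp:known}~(i) on the
balls of radius $\min(\varrho_1,\half)\,t$ around $(s,t,z)$. Integration over $z$ gains a factor $Ct^2$
by Fubini's theorem. Thus
\begin{equation}\label{point}
|F_A|\leq Ct^{-2}E^{\frac12},\qquad e\leq Ct^{-1}E^{\frac12}\qquad\text{over }\Om^\circ_{r/2}.
\end{equation}
By lemma~\ref{lem:prim}~(i) and the weak boundary condition, almost every $s$ satisfies
\begin{equation}\label{rho}
\rho(s,t)\leq\int_0^te(s,\tau)\,\rd\tau\qquad\forall t\in(0,r).
\end{equation}
Let $(s,t)\in\Om^\circ_{r/4}$. By (\ref{rho}) and the Cauchy--Schwarz inequality, the mean of
$\rho(\cdot,t)^2$ over $(s-t,s+t)$ is at most $E$. By (\ref{point}), the oscillation of $\rho(\cdot,t)$
on this interval is at most $CE^{1/2}$. So $\rho\leq CE^{1/2}$ on $\Om^\circ_{r/4}$. We fix $\ep_0$ so
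small that lemma~\ref{lem:prim}~(ii) applies there.\\

\noindent\underline{\bf The Caccioppoli inequality:}
Let $\chi$ be a Lipschitz function with compact support in $\Om^\circ_{r/4}$. By (\ref{tame}) and
lemma~\ref{lem:prim}~(ii),
$$
c_\cm\int\chi^2e^2\leq-\int\rd(\chi^2)\wedge\lambda\leq6\int|\chi||\nabla\chi|\,\rho\,e .
$$
With $C_0=36/c_\cm^2$ this gives
\begin{equation}\label{cacc}
\int\chi^2e^2\leq C_0\int|\nabla\chi|^2\rho^2 .
\end{equation}
The inequality remains true if $\chi$ has compact support in $\Om_{r/4}$ and does not vanish at $t=0$.
To see this, multiply $\chi$ by the piecewise linear function of $t$ that is $0$ for $t\leq\sigma$ and
$1$ for $t\geq2\sigma$. The error is controlled by
$$
\sigma^{-2}\int_{\{\sigma<t<2\sigma\}}\rho^2\leq2\int_{\{t<2\sigma\}}e^2,
$$
where we used (\ref{rho}). It tends to zero with $\sigma$ because the energy is finite.\\

\noindent\underline{\bf The weighted estimate:}
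Choose a cutoff function $\zeta\geq0$ with compact support in $\Om_{r/4}$ that equals $1$ on
$\Om_{r/8}$, is nonincreasing in $t$, and satisfies $|\nabla\zeta|\leq C/r$. Fix $0<\gamma\leq1$ with
$16C_0\gamma^2\leq1$. For $\sigma>0$ let $\chi=\zeta\cdot(t+\sigma)^{-\gamma}$. Since $\chi$ is
nonincreasing in $t$, (\ref{rho}) gives $(\chi\rho)(s,t)\leq\int_0^t(\chi e)(s,\tau)\rd\tau$. We apply
Hardy's inequality to this and to (\ref{rho}) and obtain
$$
\int t^{-2}\chi^2\rho^2\leq4\int\chi^2e^2,\qquad\int_{\Om_r^\circ}t^{-2}\rho^2\leq4E .
$$
Moreover, $|\nabla\chi|^2\leq2\gamma^2t^{-2}\chi^2+Cr^{-2\gamma}t^{-2}$. So (\ref{cacc}) yields
$$
\int\chi^2e^2\leq8C_0\gamma^2\int\chi^2e^2+Cr^{-2\gamma}E .
$$
The left hand side is finite, so the first term on the right can be absorbed. In the limit
$\sigma\to0$ we get $\int_{\Om^\circ_{r/8}}t^{-2\gamma}e^2\leq Cr^{-2\gamma}E$. Now (\ref{point}) gives
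$$
\int_{\Om^\circ_{r/8}\times\Si}|F_A|^{2+\gamma}
\leq CE^{\frac\gamma2}\int_{\Om^\circ_{r/8}}t^{-2\gamma}e^2
\leq Cr^{-2\gamma}E^{1+\frac\gamma2}.
$$
This is the assertion with $p=2+\gamma$.
\QED

\pf{theorem \ref{thm:reg}}
Take $p_1$ from proposition~\ref{prp:lin} and abbreviate $W=W^{1,p}(\Om_r\times\Si)$. We regard $B_0$
as a connection on $Z$ and put $a=A-B_0$ and $b=B-B_0$. Let $D=(\rd^{+_g},\rd^*)$. For small $\delta$,
(\ref{gauged}) and lemma~\ref{lem:chart} give
\begin{equation}\label{system}
Da=N(a),\qquad
\Psi|_{t=0}=\Psi_0|_{t=0},\qquad
\bigl(P^\perp b+\half\Gamma[b\wedge b]-f(b)\bigr)\big|_{t=0}=0 .
\end{equation}
Here $N$ is a pointwise polynomial of degree two with smooth coefficients, all of whose derivatives are
bounded uniformly for $g\in\cm$.\\

\noindent\underline{\bf The nonlinear terms:}
The embeddings of $W$ into $L^{2p}$ and into $\cC^0(\overline\Om_r,L^p(\Si))$ are compact. So for every
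$\ep>0$ and all $c\in W$
\begin{equation}\label{ehrling}
\|c\|_{L^{2p}}+\|c\|_{\infty,p}\leq\ep\|c\|_W+C_\ep\|c\|_{L^p}.
\end{equation}
Let $\Gamma'$ be any pseudodifferential operator of order $-1$ on $\Si$. Since $p>2$, it maps
$L^{p/2}(\Si)$ to $L^p(\Si)$, and $W^{1,p}(\Si)\subset L^\infty(\Si)$. So on each slice
$$
\|\Gamma'[\bar b\wedge\beta]\|_{W^{j,p}(\Si)}\leq C\|\bar b\|_{L^p(\Si)}\|\beta\|_{W^{j,p}(\Si)},
\qquad j=0,1 .
$$
We use $j=1$ for the derivatives along $\Si$, and $j=0$ with the product rule for $\pd_s$ and $\pd_t$.
For $\bar b,\beta\in W$ this gives
\begin{equation}\label{bilinear}
\|\Gamma'[\bar b\wedge\beta]\|_W\leq
C\bigl(\|\bar b\|_{\infty,p}\|\beta\|_W+\|\bar b\|_W\|\beta\|_{\infty,p}\bigr).
\end{equation}
Let $\delta$ be so small that $f$ is defined and $\rd^2f$ is bounded on the ball of radius $3\delta$.
Recall that $\rd f(0)=0$ and that $f$ takes values in a finite dimensional space of smooth forms. Hence
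for $\|\bar b\|_{\infty,p}\leq2\delta$ we also have
\begin{equation}\label{df}
\|\rd f(\bar b)\beta\|_W\leq
C\bigl(\|\bar b\|_{\infty,p}\|\beta\|_W+\|\bar b\|_W\|\beta\|_{\infty,p}\bigr).
\end{equation}
By proposition~\ref{prp:known}~(iv), the slices $b(s,t)$ of all connections under consideration lie in
one compact convex subset of the closed $\delta$-ball in $L^p(\Si)$. Every derivative $\rd^jf$ is
bounded on this set.\\

\noindent\underline{\bf Tangential derivatives:}
Let $\mathcal V$ consist of $\pd_s$ and of finitely many vector fields on $\Si$ that span each tangent
space. They act on forms by Lie derivatives, and $V^I$ denotes a product of $|I|$ of them. We prove by
induction on $k$ that $V^Ia\in W_{\rm loc}$ for $|I|\leq k$, with uniform bounds. Here ``loc'' refers
to compact subsets of $\Om_r\times\Si$, which may meet $\{t=0\}$. The case $k=0$ is assumed.

Suppose the claim holds for $k$. Let $|I|=k$, let $V\in\mathcal V$ have the flow $\theta_h$, and put
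$\nabla^h=(\theta_h^*-1)/h$. For a cutoff function $\chi(s,t)$ with compact support in $\Om_r$ and for
small $h\neq0$ consider
$$
c=\chi\nabla^hV^Ia\in W,\qquad\text{with $\Si$-component}\quad\beta=\chi\nabla^hV^Ib .
$$
We write $O(1)$ for terms that are bounded independently of $h$, $A$ and $g$. By induction, $c=O(1)$ in
$L^p$, and $\nabla^hV^Ja=O(1)$ in $W_{\rm loc}$ for $|J|<k$.

Commutators with Lie derivatives preserve the order of the operators $D$, $P^\perp$ and $\Gamma$. The
same holds uniformly in $h$ for commutators with $\nabla^h$, since
$\theta_h^*L\theta_{-h}^*-L=\int_0^h\theta_\tau^*[V,L]\theta_{-\tau}^*\,\rd\tau$ for each such operator
$L$. Operators of order $0$ on $\Si$ are bounded on $W$. Now apply $\chi\nabla^hV^I$ to the terms in
(\ref{system}) and use the product rule. In each resulting term that does not contain
$\nabla^hV^Ia$, all factors are bounded in $W_{\rm loc}$. These terms are controlled by
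$W\subset L^{2p}$ and by (\ref{bilinear}). We obtain
\begin{align*}
Dc&=\rd N(\bar a)c+O(1)&&\text{in }L^p,\\
\chi\nabla^hV^IP^\perp b&=P^\perp\beta+O(1)&&\text{in }W,\\
\chi\nabla^hV^I\half\Gamma[b\wedge b]&=\Gamma[\bar b\wedge\beta]+O(1)&&\text{in }W.
\end{align*}
Here $\bar a=a$ if $k\geq1$, and $\bar a=\half(a+\theta_h^*a)$ if $k=0$. Its $\Si$-component $\bar b$
satisfies $\|\bar b\|_{\infty,p}\leq2\delta$ over the support of $\chi$.

It remains to treat $f(b)$. By the chain rule, $\pd_s^if(b)$ for $1\leq i\leq k$ is the sum of
$\rd f(b)\pd_s^ib$ and of terms $\rd^jf(b)(\pd_s^{i_1}b,\ldots,\pd_s^{i_j}b)$ with all $i_m<i$. These
are bounded in $W_{\rm loc}$, because $W\subset\cC^0(\overline\Om_r,L^p(\Si))$ and the derivatives of
$f$ are bounded on the slices. Vector fields on $\Si$ act on $f(b)$ only through a fixed smooth basis
of $*\ell$. So if $V$ or one of the factors of $V^I$ is tangent to $\Si$, then
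$\chi\nabla^hV^If(b)=O(1)$ in $W$. If all of them equal $\pd_s$, then the same expansion gives
$$
\chi\nabla^h\pd_s^kf(b)=L_h\beta+O(1)\qquad\text{in }W.
$$
Here $L_h=\rd f(b)$ if $k\geq1$, and $L_h=\int_0^1\rd f(b+\tau(\theta_h^*b-b))\,\rd\tau$ if $k=0$.

These identities and (\ref{system}) determine the trace of $P^\perp\beta$ at $t=0$. The trace of
$c(\pd_t)$ is $\chi\nabla^hV^I\Psi_0$, which is bounded with all derivatives. So
proposition~\ref{prp:lin}, the trace theorem, (\ref{bilinear}) and (\ref{df}) give
$$
\|c\|_W\leq C_2\,\delta\,\|c\|_W+C\bigl(\|c\|_{L^{2p}}+\|c\|_{\infty,p}\bigr)+O(1).
$$
The constant $C_2$ depends only on $B_0$, $\cL$, $\cm$ and $p$. We fix $\delta$ with
$C_2\delta\leq\half$. Then (\ref{ehrling}) gives $\|c\|_W=O(1)$. As $h\to0$ we obtain
$VV^Ia\in W_{\rm loc}$ with a uniform bound, which completes the induction.\\

\noindent\underline{\bf Normal derivatives:}
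By the Sobolev embeddings in $t$ and in $(s,z)$, all tangential derivatives of $a$ are now continuous,
with locally uniform bounds. The symbol of $D$ at $\rd t$ is injective. So the equation $Da=N(a)$
expresses $\pd_ta$ as a polynomial, with smooth coefficients, in $a$ and its first tangential
derivatives. An induction on the number of $t$-derivatives finishes the proof.
\QED

Next we remove the gauge conditions, by the method of \cite[Section~2]{W1}.

\begin{prp}\label{prp:local}
Let $p>2$ and $0<r\leq1$. All metrics below lie in $\cm$.
\begin{itemize}
\item[(i)] Let $A\in\cA^{1,p}(\Om_r\times\Si)$ be anti-self-dual with $B(s,0)\in\bL$ for all $s$. Then
for some $r'>0$ and $p'>2$ there is $u\in\cG^{2,p'}(\Om_{r'}\times\Si)$ such that $u^*A$ is a smooth
solution of (\ref{bvp}).
\item[(ii)] Let $A$ be a finite energy weak solution on $\Om_r\times\Si$. Then for some $r'>0$ there is
a smooth gauge transformation $u$ on $\Om^\circ_{r'}\times\Si$ such that $u^*A$ extends to a smooth
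solution on $\Om_{r'}\times\Si$.
\item[(iii)] Let $A^\nu$ be smooth solutions on $\Om_r\times\Si$, for metrics $g^\nu$, with
$L^p$-bounded curvature. Then there is a subsequence with the following property. Every boundary slice
with $|s|<r/2$ has a neighbourhood on which this subsequence is bounded in all $\cC^k$-norms after smooth
gauge transformations.
\end{itemize}
\end{prp}

\pf{proposition \ref{prp:local}}
We are free to decrease $p$, so let $p<4$. We denote by $M=\Om\times\Si$ a compact neighbourhood of
the slice over $(0,0)$ as in proposition~\ref{prp:known}.

(i) By (\ref{closure}) and (\ref{du}), $B(0,0)=v^*B_0$ with $B_0\in\cK$ and $v\in\cG^{1,p}(\Si)$.
Decrease $p$ so that theorem~\ref{thm:reg} applies to $B_0$, and let $\delta$ be its constant. We apply
to $A$ a smooth gauge transformation of $\Si$ that is $W^{1,p}$-close to $v^{-1}$. After that,
$\|B(0,0)-B_0\|_p<\delta/2$.

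Choose a smooth connection $A_0$ that is $W^{1,p}(M)$-close to $A$. Proposition~\ref{prp:known}~(iii)
with $\hat A=A$ gives $w\in\cG^{2,p}(M)$ such that $w^*A_0$ is in Coulomb gauge relative to $A$ and is
$W^{1,p}$-close to $A$. The Coulomb condition is gauge invariant and symmetric in the two connections.
So $\tilde A=(w^{-1})^*A$ solves (\ref{gauged}). Moreover, $|\tilde A-A_0|=|A-w^*A_0|$ pointwise. If
$A_0$ is close enough to $A$, it follows that $\|\tilde B(0,0)-B_0\|_p<\delta$. By continuity this holds
on a small rectangle, and there theorem~\ref{thm:reg} applies.

(ii) Decrease $r$ until the energy is at most $\ep_0$. By theorem~\ref{thm:Lp}, $F_A$ is of class $L^p$
over $\Om^\circ_{r/8}$ for some $p>2$. Take $\Om\subset\Om_{r/16}$. For large $n$ the translates
$A_n(s,t)=A(s,t+\frac1n)$ are smooth on $M$ and have $L^p$-bounded curvature. By
proposition~\ref{prp:known}~(ii), a subsequence of $u_n^*A_n$ converges weakly to some
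$\tilde A\in\cA^{1,p}(M)$. Away from $t=0$ the $A_n$ converge smoothly to $A$. By (\ref{du}), a
subsequence of the $u_n$ converges there weakly in $W^{2,p}_{\rm loc}$, and the limit $u$ satisfies
$u^*A=\tilde A$.

So $\tilde A$ is anti-self-dual and has the same function $\rho$ as $A$. By
proposition~\ref{prp:known}~(iv), this function extends continuously to $t=0$. It vanishes there for
almost all $s$, hence for all $s$. Now (i) applies to $\tilde A$. The total gauge transformation is
smooth for $t>0$ by (\ref{du}).

(iii) Take $\Om_{r/2}\subset\Om\subset\Om_r$. We pass to a subsequence such that $g^\nu\to g$ and, after
gauge transformations, $A^\nu$ converges weakly in $\cA^{1,p}(M)$ to some $A$. The convergence is strong
in $L^{2p}$ and in $\|\cdot\|_{\infty,p}$. So $A$ is anti-self-dual for $g$, and its boundary slices lie
in $\bL$. No further subsequence will be taken.

Consider a slice with $|s|<r/2$ and translate it to $s=0$. By (i) we can shrink $M$, decrease $p$, and
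apply one gauge transformation to $A$ and all $A^\nu$, so that $A$ becomes smooth. Put $A_0=A$ and
$B_0=B(0,0)$, and decrease $p$ so that theorem~\ref{thm:reg} applies. For large $\nu$,
proposition~\ref{prp:known}~(iii) puts $A^\nu$ into Coulomb gauge relative to $A_0$. The new sequence is
bounded in $W^{1,p}$ and converges to $A_0$ in $L^q$, hence also in $\|\cdot\|_{\infty,p}$. So on a fixed
small rectangle the hypotheses of theorem~\ref{thm:reg} hold for all large $\nu$. The gauge
transformations are smooth by (\ref{du}).
\QED

\pf{theorem A}
(i) By proposition~\ref{prp:local}~(ii) we can cover $\pd X$ by neighbourhoods of slices with gauge
transformations $u_\alpha$, defined for $t>0$, such that $u_\alpha^*A$ extends to a smooth solution. By
(\ref{du}) the maps $u_\alpha^{-1}u_\beta$ extend smoothly to $t=0$. Together with the $u_\alpha$ they
are the transition functions of a smooth bundle over $X$. This bundle extends the trivial bundle over
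$X\setminus\pd X$, and $A$ extends to a smooth connection on it. It is trivial because
$X\setminus\pd X\hookrightarrow X$ is a homotopy equivalence. A trivialization gives the required $u$.
The boundary condition holds in this trivialization because the $\cL_i$ are gauge invariant.

(ii) By \cite[Section~1]{U2}, $X\setminus\pd X$ is covered by balls with $W^{2,2}$-gauge
transformations $u_\alpha$ such that $u_\alpha^*A$ is smooth. The maps $u_\alpha^{-1}u_\beta$ are smooth.
They define a principal bundle over $X\setminus\pd X$, of which the $u_\alpha^{-1}$ form a section of
class $W^{1,4}_{\rm loc}$.

This bundle is trivial, by the averaging argument of \cite[Section~4]{SU}. Indeed, embed it in the
associated bundle with fibre $\C^{N\times N}$. Using radial parallel transport, average the section over
balls whose radius is a small continuous function of the centre. By the Poincar\'e inequality, the
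distance of the average from the principal bundle is at most a constant times the $L^4$-norm of the
covariant derivative on the ball. So the average can be projected to a continuous section.

A smooth section now gives $v\in\cG^{2,2}_{\rm loc}(X\setminus\pd X)$ such that $v^*A$ is smooth. On
almost every slice $v$ is of class $W^{1,2}$, so $A$ and $v^*A$ have the same function $\rho$ almost
everywhere. For almost every $s$, the path $t\mapsto B(s,t)\in\cA^{0,2}(\Si_i)$ is continuous up to
$t=0$, where it lies in $\bL_i$. Thus $v^*A$ is a finite energy weak solution, and (i) applies. The
total gauge transformation $u$ satisfies (\ref{du}) with $A\in W^{1,2}_{\rm loc}(X)$ and $A'$ smooth.
Hence $u\in W^{1,4}_{\rm loc}(X)$, and then $u\in W^{2,2}_{\rm loc}(X)$.
\QED

\pf{theorem B}
Pass to a subsequence for which the energy measures converge to $\mu$. Cover $\pd X$ by a locally finite
family of model neighbourhoods. To each boundary slice assign a positive threshold, bounded below on
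compact sets, such that $\mu$-measure below the threshold implies $E\leq\ep_0$ on some rectangle around
the slice for all large $\nu$. This is possible because $\ep_0$ is independent of the size and the centre
of the rectangle. To interior points assign the threshold of Uhlenbeck's compactness theorem for
anti-self-dual connections of small energy on a ball \cite[Section~4.4]{DK}. Let $S$ be the union of the
interior points and boundary slices whose measure is at least their threshold. Then $S$ is a locally
finite union and (ii) holds.

Near a slice outside $S$, theorem~\ref{thm:Lp} bounds the curvature in some $L^p$ with $p>2$, so
proposition~\ref{prp:local}~(iii) applies. Near an interior point outside $S$ we use the interior
theorem. Diagonal arguments give a subsequence, a locally finite open cover of $X\setminus S$, and local
gauges in which the $A^\nu$ converge in $\cC^\infty_{\rm loc}$. By (\ref{du}) we may assume that the
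transition functions $c^\nu_{\alpha\beta}$ converge to a cocycle $c_{\alpha\beta}$ as well. This cocycle
defines a bundle $\cP$ over $X\setminus S$, which carries the limit connection $A$. On any compact set
and for large $\nu$, formula (\ref{average}) with $c'=c^\nu$ gives maps $h^\nu_\alpha\to1$ with
$c^\nu_{\alpha\beta}h^\nu_\beta=h^\nu_\alpha c_{\alpha\beta}$. These define the isomorphisms $u^\nu$.

The limit $A$ solves (\ref{bvp}) on $X\setminus S$, because the $\cL_i$ are closed. By Fatou's lemma it
has finite energy on $K\setminus S$ for each compact $K\subset X$. So $\cP$ and $A$ extend over the
interior points of $S$ by the removable singularity theorem \cite[Theorem~4.1]{U1}. Near a slice of $S$,
the set $(\Om_r\setminus\{0\})\times\Si$ lies in $X\setminus S$ for small $r$. It deformation retracts
onto a compact surface, over which $\cP$ is trivialized by $u^\nu$ for large $\nu$. So $\cP$ is trivial
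over this set, and proposition~\ref{prp:local}~(ii) applies. By (\ref{du}) the resulting gauge
transformation is smooth up to the boundary away from the slice. We use it as a transition function to
extend $\cP$ and $A$. This proves (i).

In case (iii) the set $S$ is empty. Then $\cP$ is trivial over each $X_k$, and (i) gives gauge
transformations over $X_k$ after which the $A^\nu$ are bounded in all Sobolev norms. Under this
hypothesis, \cite[Proposition~2.1~(ii)]{W1} provides a subsequence and gauge transformations over $X$
with such bounds on every $X_k$. A further subsequence converges in $\cC^\infty_{\rm loc}(X)$.
\QED

\section{Examples}\label{sec:ex}

Both parts of theorem~D come from holomorphic maps into the space of connections. For (ii) we use
Donaldson's solution of the Dirichlet problem \cite[Theorem~1]{D}: on a holomorphic bundle over a
compact K\"ahler manifold with nonempty boundary, every smooth Hermitian metric over the boundary extends
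to a unique smooth metric $H$ with $\Lambda F_H=0$. The use of this theorem on the product of a disc and
a surface is suggested in \cite{D}. The loops $u_\lambda$ below are those of Uhlenbeck's unitons
\cite{U3}.\\

\pf{theorem D (i)}
Let $\Si=\R^2/\Z^2$ with coordinates $x,y$. Let $\cL$ be the union of the gauge orbits of the connections
$i(\cos\theta\,\rd x+\sin\theta\,\rd y)$. It is the product of the space of exact forms with a disjoint
union of unit circles in the plane of harmonic forms, centred at the points of $2\pi\Z^2$. So it is a
gauge invariant Lagrangian. For $w=s+it\in\mathbb H\setminus\{0\}$ put
$$
\varphi(w)=\prod_{k\geq1}\frac{w-i2^{-k}}{w+i2^{-k}},\qquad
A=i\bigl({\rm Re}\,\varphi\;\rd x+{\rm Im}\,\varphi\;\rd y\bigr).
$$
The product is holomorphic near every point of $\mathbb H\setminus\{0\}$. It satisfies $|\varphi|\leq1$,
with equality on the real axis. Hence $A$ solves (\ref{bvp}) away from $w=0$. The norm $|F_A|$ is a
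constant multiple of $|\varphi'|$, and
$$
|\varphi'(w)|\leq\sum_{k\geq1}\frac{2\cdot2^{-k}}{|w|^2+4^{-k}}\leq\frac C{|w|}.
$$
So $F_A$ lies in weak $L^2$, and $A\in W^{1,p}_{\rm loc}$ for $p<2$. On the other hand,
$\varphi(i2^{-k})=0$ and $|\varphi(2^{-k})|=1$, so $\varphi'$ is unbounded near $0$.
\QED

\pf{theorem D (ii)}
Fix a smooth $B_0\in\cL$. The holomorphic bundle $(\Si\times\C^2,\bar\pd_{B_0})$ has a line subbundle
$L$ of negative degree, because a generic section of a sufficiently positive twist has no zeros. Let
$\varpi$ be the orthogonal projection onto $L$, and put $\beta=\bar\pd_{B_0}\varpi$. Since $L$ is
holomorphic, $\beta=\varpi\beta(1-\varpi)$. The adjoint $\beta^*$ is the second fundamental form of $L$.
It is holomorphic by the Codazzi equation, as $B_0$ is flat. It is not identically zero, as
$\deg L\neq0$. So $\beta$ has only finitely many zeros. For $\lambda\in\mathbb D$ define the
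${\rm SU}(2)$-connection
$$
B(\lambda)=B_0+(1-\lambda)\beta-(1-\bar\lambda)\beta^* .
$$
For $|\lambda|=1$ let $u_\lambda=\lambda^{-1/2}(\varpi+\lambda(1-\varpi)):\Si\to{\rm SU}(2)$, with either
square root. Comparing $(0,1)$-parts shows that $B(\lambda)=u_\lambda^*B_0\in\cL$.

Let $m_\nu(w)=(w-\tau_\nu)/(1-\tau_\nu w)$ with $\tau_\nu\nearrow1$. Then $m_\nu(1)=1$ and
$m_\nu'(1)\to\infty$. Let $A_0^\nu$ be the connection $B(m_\nu(w))$ on $\mathbb D\times\Si$, with no
components along $\mathbb D$. Its $(0,1)$-part is holomorphic in $w$, so it defines a holomorphic
structure. Moreover, $\Lambda F_{A^\nu_0}=*F_{B(m_\nu(w))}$ is bounded in operator norm by a constant
$C_0$ independent of $\nu$. Let $H_\nu$ be Donaldson's metric with $H_\nu=1$ on the boundary. The
function $\log\det H_\nu$ is harmonic, so $\det H_\nu=1$. Put $k_\nu=H_\nu^{1/2}$. The unitary
connection $A^\nu$ with $\bar\pd_{A^\nu}=k_\nu\circ\bar\pd_{A_0^\nu}\circ k_\nu^{-1}$ is an anti-self-dual
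${\rm SU}(2)$-connection. It agrees with $A_0^\nu$ on each boundary slice, so it solves (\ref{bvp}). Its
pullback to the boundary has the form
$$
B(m_\nu(e^{i\theta}))+\Phi_\nu\,\rd\theta .
$$

Since the boundary slices are flat, the Chern--Simons transgression form of $A^\nu$ and $A_0^\nu$
vanishes on the boundary. So the energy of $A^\nu$ equals
$-\int\la F_{A_0^\nu}\wedge F_{A_0^\nu}\ra$. This is independent of $\nu$, because the $m_\nu$ are
orientation preserving diffeomorphisms of $\mathbb D$.

Next we bound $\Phi_\nu$. Let $\Delta=\rd^*\rd$, and choose $C$ such that $v=C(1-|w|^2)$ satisfies
$\Delta v>2C_0$. We claim that $H_\nu\leq e^v$. Otherwise the function
$\log|\sigma|_{H_\nu}^2-\log|\sigma|^2-v$ on the nonzero vectors $\sigma$ has a positive maximum over an
interior point $x$. Extend the maximizing vector to a local holomorphic section with
$\nabla_{A_0^\nu}\sigma(x)=0$. For any Hermitian metric $h$, a nonvanishing holomorphic section satisfies
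$$
\Delta\log|\sigma|_h^2\leq2\,\la i\Lambda F_h\sigma,\sigma\ra_h/|\sigma|_h^2,
$$
with equality where its covariant derivative vanishes. Hence at $x$
$$
\Delta\bigl(\log|\sigma|_{H_\nu}^2-\log|\sigma|^2-v\bigr)\leq2C_0-\Delta v<0,
$$
which is impossible at a maximum. Since $\det H_\nu=1$, we obtain $e^{-v}\leq H_\nu\leq e^v$. Therefore
$\rd k_\nu$, and with it $\Phi_\nu$, is bounded on the boundary uniformly in $\nu$.

On $\{1\}\times\Si$ the $\Si$-component of $F_{A^\nu}(\pd_\theta,\cdot)$ is
$$
-i\,m_\nu'(1)(\beta+\beta^*)-\rd_{B_0}\Phi_\nu .
$$
Pair this with a smooth $1$-form that is supported in $U$ and is not orthogonal to $i(\beta+\beta^*)$.
The first term diverges. The second stays bounded, as one sees by integrating by parts. Hence
$\sup_{\{1\}\times U}|F_{A^\nu}|\to\infty$.
\QED

\appendix
\section{The linear boundary value problem}

Let $Z$ and $\cm$ be as in section~\ref{sec:reg}. Fix a smooth $B_0\in\cL$ and put $P=P_{B_0}$. For a
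$\cg$-valued $1$-form $c=\beta+\varphi\,\rd s+\psi\,\rd t$ on $Z$ define
$$
Dc=\bigl(\half(1+*_g)\rd c\,,\,\rd^*c\bigr),\qquad\cB c=(P^\perp\beta,\psi)|_{\pd Z}.
$$
As before, $\rd^*$ is taken with respect to $g_0$. The operator $P$ is bounded on $L^p(\Si)$ and
$W^{1,p}(\Si)$ for $1<p<\infty$, hence on $W^{1,p}(Z)$. So $\cB$ is bounded from $W^{1,p}(Z)$ to the
trace space $W^{1-1/p,p}(\pd Z)$.

\begin{prp}\label{prp:lin}
There is $p_1\in(2,4)$ such that for every $p\in[2,p_1]$ there is a constant $C$ with
$$
\|c\|_{W^{1,p}(Z)}\leq C\bigl(\|Dc\|_{L^p(Z)}+\|\cB c\|_{W^{1-1/p,p}(\pd Z)}+\|c\|_{L^p(Z)}\bigr)
$$
for all $g\in\cm$ and all $c$ of class $W^{1,p}$.
\end{prp}

We use Shneiberg's theorem \cite{Sh} in the quantitative form of \cite[Appendix]{ABES}. Let $T$ be a
bounded operator between two interpolation couples of complex Banach spaces. Suppose that
$\|Tx\|\geq c_0\|x\|$ on the complex interpolation space of parameter $\theta_0\in(0,1)$. Then
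$\|Tx\|\geq\frac15c_0\|x\|$ holds for all parameters in an interval around $\theta_0$. The interval
depends only on $\theta_0$, $c_0$, and an upper bound for the norms of $T$ at the two endpoints.\\

\pf{proposition \ref{prp:lin}}
First let $p=2$. After subtracting a bounded extension of the boundary values of
$P^\perp\beta+\psi\,\rd t$, we may assume that $\cB c=0$. We may also assume that $c$ is smooth. Indeed,
$P^\perp\beta+\psi\,\rd t$ is then a limit of smooth forms supported in the interior, and
$P\beta+\varphi\,\rd s$ is a limit of smooth forms with $\Si$-component in the image of $P$. Since the
normal component of $c$ vanishes, Gaffney's inequality for $g_0$ gives
$$
\|c\|_{W^{1,2}}\leq C\bigl(\|\rd c\|_{L^2}+\|\rd^*c\|_{L^2}+\|c\|_{L^2}\bigr).
$$
Let $\rd_0$ be the exterior derivative on $Z$ twisted by the flat connection $B_0$. By Stokes' theorem,
$\int_Z\la\rd_0c\wedge\rd_0c\ra$ is a sum over the two boundary components of the terms
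$$
\pm\int\Bigl(\int_\Si\la\varphi,\rd_{B_0}\beta\ra
-\omega\bigl(\beta,\pd_s\beta-\rd_{B_0}\varphi\bigr)\Bigr)\rd s .
$$
These vanish, because $\beta$, $\pd_s\beta$ and $\rd_{B_0}\varphi$ lie in the isotropic space
$T_{B_0}\subset\ker\rd_{B_0}$. This computation involves no metric on $Z$. So for every $g$, the
self-dual and anti-self-dual parts of $\rd_0c$ have the same $L^2$-norm with respect to $g$. It follows
that $\|\rd c\|_{L^2}\leq C(\|Dc\|_{L^2}+\|c\|_{L^2})$ uniformly for $g\in\cm$. This proves the case
$p=2$.

Now complexify and consider the operator
$$
c\mapsto(Dc,\cB c,c),\qquad W^{1,p}(Z)\to L^p(Z)\times W^{1-1/p,p}(\pd Z)\times L^p(Z).
$$
It is bounded for $p=\frac43$ and $p=4$, uniformly for $g\in\cm$. The trace space is the Besov space
$B^{1-1/p}_{p,p}$. So for $\frac1p=\frac34(1-\theta)+\frac14\theta$, the domain and the target are the
complex interpolation spaces of parameter $\theta$ between these endpoints \cite{T}. We have a uniform
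lower bound at $\theta=\half$, and Shneiberg's theorem extends it to nearby parameters.
\QED

\end{document}
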